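\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sF}{{\mathcal F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Splitting fields of generic elements]
{On a theorem of Pisolkar and Rajan\\ on splitting fields of generic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


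\begin{abstract}
Let $\Gamma$ be a Zariski dense group of rational points of an
absolutely almost simple group $G$ over an infinite, finitely generated
field. A theorem of Pisolkar and Rajan recovers the type of $G$, with a
short list of ambiguities, from the commensurability class of the field
generated by the splitting fields of the generic elements of $\Gamma$.
We give a short proof, in which the main step is the vanishing of a
single commutator. We also show that the list of ambiguities has to
include the pair of types $\bA_3=\bD_3$ and $\bB_3/\bC_3$.
\end{abstract}

\maketitle

\section{Introduction}

The lengths of the closed geodesics of a locally symmetric space are
governed by the eigenvalues of the elements of its fundamental group.
Inverse spectral problems for these spaces thus lead to an algebraic
question: how much of a semisimple group can be read off from the
eigenvalues of a Zariski dense subgroup?

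In \cite{PRwc}, G.~Prasad and A.~S.~Rapinchuk approached this question
through weak commensurability, with generic elements as a principal
tool. In \cite{PRl} they went on to compare the fields generated by the
lengths of closed geodesics. Granting Schanuel's conjecture, these
fields detect the order of the Weyl group.

In \cite{PiR}, S.~Pisolkar and C.~S.~Rajan obtained an unconditional,
algebraic counterpart. Outside a few families of exceptions, the
compositum of the splitting fields of the generic elements, known up to
commensurability, determines the Killing--Cartan type. They reduce this
to a statement about composita of normal subgroups of Weyl groups, whose
proof takes up Sections 4--8 of their paper. It requires the normal
subgroups of $W(\bD_n)$, the submodules of the permutation module of
$S_n$ modulo $2$ and, to separate $\bD_n$ from $\bB_n$, a tower of
central extensions that kills a class in second cohomology. We know of
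no other proof in the literature.

In this paper we keep their reduction and replace the group theory. The
size of the largest chief factor separates most Weyl groups at once. The
only infinite families it leaves are $S_n\subset W(\bD_n)\subset
W(\bB_n)$, and these are treated together by one commutator argument
(Lemma \ref{key}). The hardest case of \cite{PiR} then comes down to the
following observation: for even $n$, a signed $(n-1)$-cycle has scalar
$(n-1)$-th power exactly when it lies in $W(\bD_n)$. No cohomology,
module theory or classification of the normal subgroups of $W(\bD_n)$ is
used. As in \cite{PiR}, the arithmetic input is the existence of generic
elements.

One point in the statement needs care. In \cite{PiR} the pair
$(\bB_n/\bC_n,\bD_n)$ is listed as an exception for odd $n\geq5$, whereas
the isomorphism responsible for it is recorded, in Equation (1) there,
for odd $n\geq3$. The second range is the correct one: we show in
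Section \ref{three} that the conclusion is false for $n=3$. The theorem
is proved below for every other pair covered by the statement in
\cite{PiR}, in all characteristics.

\section{Generic elements}

Let $G$ be a connected, absolutely almost simple algebraic group over a
field $K$, with Weyl group $W$. All extensions of $K$ are taken inside a
fixed separable closure $K^s$. For a maximal $K$-torus $T$ of $G$, the
Galois action on the roots gives a homomorphism
\[ \theta_T:\Gal(K^s/K)\to\Aut(\Phi(G,T)), \]
whose kernel has as fixed field the minimal splitting field of $T$. If
$\gamma\in G(K)$ is regular semisimple, write $T_\gamma$ for its
connected centralizer and $K_\gamma$ for the minimal splitting field of
$T_\gamma$.

\begin{defn}
A regular semisimple element $\gamma\in G(K)$ is {\em $K$-generic} if
the image of $\theta_{T_\gamma}$ contains $W$.
\end{defn}

Suppose that $G$ splits over a finite extension $L$ of $K$. Then for
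every regular semisimple $\gamma\in G(K)$,
\begin{equation}\label{inner}
\Gal(LK_\gamma/L)\simeq\theta_{T_\gamma}(\Gal(K^s/L))\subset W
\end{equation}
(\cite[Lemma 4.1]{PRwc}). Indeed, $T_\gamma=gT_0g^{-1}$ with $T_0$ split
over $L$ and $g\in G(K^s)$, and $\sigma\in\Gal(K^s/L)$ acts on the roots
through the element $g^{-1}\sigma(g)$ of the normalizer of $T_0$.

\subsection{A theorem of Prasad and Rapinchuk}

\begin{theorem}[{\cite[Theorem 2]{PRo}}]\label{prthm}
Let $G$ be a connected, absolutely almost simple group over a finitely
generated field $K$ of any characteristic. A Zariski dense subgroup of
$G(K)$ that has an element of infinite order contains a $K$-generic
element of infinite order.
\end{theorem}

An element of infinite order always exists. To see this, embed $G$ in
$GL_d$. The algebraic closure of the prime field in $K$ is a finite field
or a number field, so only finitely many roots of unity have degree at
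most $d$ over $K$. A unipotent matrix of finite order is trivial in
characteristic $0$, and has order dividing $p^d$ in characteristic $p$.
Hence all torsion elements of $G(K)$ satisfy one equation $x^m=1$. They
are not Zariski dense, since $G$ contains a non-trivial torus.

\section{The main theorem and a preliminary reduction}

We use the convention $\bD_3=\bA_3$. Following \cite{PiR}, with the
adjustment explained in the introduction, call an unordered pair of
types {\em Weyl iso-trivial} if it is one of
\begin{itemize}
\item $(\bB_n,\bC_n)$, with $n\geq2$;
\item $(\bB_n,\bD_n)$ or $(\bC_n,\bD_n)$, with $n\geq3$ odd;
\item $(\bG_2,\bA_2)$.
\end{itemize}
These pairs come from the isomorphisms
\begin{equation}\label{iso}
\begin{split}
W(\bB_n)&\simeq W(\bC_n),\\
W(\bB_n)&\simeq W(\bD_n)\times\Z/2\Z\quad(n\text{ odd}),\\
W(\bG_2)&\simeq W(\bA_2)\times\Z/2\Z.
\end{split}
\end{equation}
Two subfields of $K^s$ are {\em commensurable} if each is finite over
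their intersection.

\begin{theorem}[cf.\ {\cite[Theorem 2]{PiR}}]\label{main}
Let $K$ be an infinite, finitely generated field. For $i=1,2$, let $G_i$
be a connected, absolutely almost simple $K$-group, let
$\Gamma_i\subset G_i(K)$ be a Zariski dense subgroup, and let $\sF_i$ be
the compositum of the fields $K_\gamma$ over all $K$-generic
$\gamma\in\Gamma_i$.

If $\sF_1$ and $\sF_2$ are commensurable, then the Killing--Cartan types
of $G_1$ and $G_2$ are equal or form a Weyl iso-trivial pair.
\end{theorem}

\subsection{A reduction}

\begin{defn}
For finite groups $U$ and $W$, write $U\preceq W$ if $U$ is isomorphic
to a quotient of a subgroup of $W^r$ for some $r\geq1$.
\end{defn}

In the language of \cite{N}, this says that $U$ lies in the variety
generated by $W$. We need only the evident consequence that an identity
valid in $W$ is valid in $U$.

\begin{theorem}\label{weyl}
Let $W_1$ and $W_2$ be the Weyl groups of two reduced irreducible root
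systems. If $W_1\preceq W_2$ and $W_2\preceq W_1$, then the two types are
equal or form a Weyl iso-trivial pair.
\end{theorem}

The converse is clear from (\ref{iso}). The passage to Theorem
\ref{main} is the argument of \cite[Proposition 3]{PiR}, except that we
need not keep track of normality.

\begin{proposition}\label{reduction}
Theorem \ref{weyl} implies Theorem \ref{main}.
\end{proposition}

\begin{proof}
Let $W_i$ be the Weyl group of $G_i$. By symmetry it suffices to show
that $W_1\preceq W_2$. Since $\sF_1$ is finite over $\sF_1\cap\sF_2$,
there is a finite extension $L$ of $K$ with $\sF_1\subset L\sF_2$.
Enlarge $L$ so that it splits $G_1$ and $G_2$.

By Theorem \ref{prthm} applied over $L$, there is an $L$-generic element
$\gamma\in\Gamma_1$, and $\Gal(LK_\gamma/L)\simeq W_1$ by (\ref{inner}).
This element is also $K$-generic, so $K_\gamma\subset L\sF_2$. Being
finite over $K$, the field $K_\gamma$ lies in
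$E=LK_{\eta_1}\cdots K_{\eta_r}$ for some $K$-generic
$\eta_1,\dots,\eta_r\in\Gamma_2$. Thus $W_1$ is a quotient of
$\Gal(E/L)$, and by (\ref{inner}),
\[ \Gal(E/L)\hookrightarrow\prod_{j=1}^r\Gal(LK_{\eta_j}/L)
\hookrightarrow W_2^r.\qedhere \]
\end{proof}

\begin{remark}
The genericity of the $\eta_j$ was not used. So Theorem \ref{main}
remains true if $\sF_i$ is replaced by any larger field contained in the
compositum of the splitting fields of all maximal $K$-tori of $G_i$.
\end{remark}

Theorem \ref{weyl} is proved in the next three sections. By (\ref{iso})
we may ignore the types $\bC_n$.

\section{Weyl groups of orthogonal groups}

Realize $W(\bB_n)$ as the group of signed permutation matrices of size
$n$. Let $V$ be its diagonal subgroup, and let $g\mapsto\bar g$ be the
projection onto $W(\bB_n)/V=S_n$. The subgroup $W(\bD_n)$ consists of
the matrices whose non-zero entries have product $1$, and
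$W(\bA_{n-1})=S_n$ consists of the permutation matrices. Put
$V_e=V\cap W(\bD_n)$. We write $A_n$ for the alternating group and
$K_4\subset A_4$ for the Klein four-group.

The next lemma is the main step. Sorting the coordinates of a product
according to the images of their kernels is a familiar device in the
theory of varieties; compare J\'onsson's lemma \cite{J} and
\cite[Chapter 5]{N}.

\begin{lemma}\label{key}
Let $n\geq5$, and let $U,W$ be subgroups of $W(\bB_n)$ containing $S_n$,
with $U\preceq W$. Let $k$ be an integer, and let $C\subset S_n$ be a
subset stable under $\Aut(S_n)$. If $g^k=\pm1$ for all $g\in W$ with
$\bar g\in C$, then $g^k=\pm1$ for all $g\in U$ with $\bar g\in C$.
\end{lemma}

\begin{proof}
Take a subgroup $H\subset W^r$ and a surjection $\pi:H\to U$. Let
$\phi:H\to S_n$ be the surjection $h\mapsto\overline{\pi(h)}$. Let
$p_i:H\to W$ be the $i$-th projection and $N_i$ its kernel. Set
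\[ I=\{i:\phi(N_i)\neq1\},\qquad N=\bigcap_{i\in I}N_i, \]
with $N=H$ if $I$ is empty.

For $i\in I$, the non-trivial normal subgroup $\phi(N_i)$ of $S_n$
contains $A_n$. If the images of two normal subgroups $M,M'$ of $H$
contain $A_n$, then
$\phi(M\cap M')\supset\phi([M,M'])\supset[A_n,A_n]=A_n$. Hence
\begin{equation}\label{large}
\phi(N)\supset A_n.
\end{equation}

For $i\notin I$, the map $\phi$ factors through a surjection
$p_i(H)\to S_n$. This surjection kills $p_i(H)\cap V$, as $S_n$ has no
non-trivial abelian normal subgroup. It therefore induces a surjection
$\alpha_i$ from the subgroup $\overline{p_i(H)}$ of $S_n$ onto $S_n$.
Comparing orders, we see that $\alpha_i$ is an automorphism of $S_n$,
and
\begin{equation}\label{linked}
\overline{p_i(h)}=\alpha_i^{-1}(\phi(h))\qquad(h\in H,\ i\notin I).
\end{equation}

Now let $g=\pi(h)$ satisfy $\bar g\in C$, and let $y\in N$. If $i\in I$,
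then $p_i(y)=1$. If $i\notin I$, then $\overline{p_i(h)}\in C$ by
(\ref{linked}), so $p_i(h^k)=\pm1$. Thus $h^k$ and $y$ commute in every
coordinate, that is,
\[ [h^k,y]=1. \]
It follows that $g^k$ centralizes $\pi(N)$, whose image in $S_n$ contains
$A_n$ by (\ref{large}). Since $A_n$ has trivial centralizer in $S_n$, the
matrix $g^k$ is diagonal. Since $A_n$ is transitive, its diagonal entries
are all equal.
\end{proof}

\section{Proof of Theorem \ref{weyl}: Initial cases}

\subsection{Chief factors}
For a finite group $U$, let $c(U)$ be the least $m$ for which there is a
series $1=U_0\subset\cdots\subset U_s=U$ of normal subgroups of $U$ with
all $|U_{j+1}/U_j|\leq m$. This is the largest order of a chief factor of
$U$. The following bound is classical (see \cite[Chapter 5]{N}, and
\cite{KKSW} for general algebras). It takes the place of the comparison
of simple components in \cite[Section 5]{PiR}.

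\begin{lemma}\label{chief}
If $U\preceq W$, then $c(U)\leq c(W)$. If $M$ is a minimal normal
subgroup of $U$, then $|M|\leq c(U)$.
\end{lemma}

\begin{proof}
Running through a normal series of $W$ in one coordinate after another
gives a normal series of $W^r$ with the same factors. Intersecting a
series with a subgroup, or mapping it to a quotient, does not increase
the orders of the factors. For the second assertion, let $U_{j+1}$ be the
first term of a normal series that contains $M$. Then $M\cap U_j=1$, so
$M$ embeds in $U_{j+1}/U_j$.
\end{proof}

\subsection{Chief factors of Weyl groups}

\begin{lemma}\label{table}
The values of $c$ on the irreducible Weyl groups are as follows.
\[
\begin{array}{l|l}
\text{Type}&c(W)\\ \hline
\bA_1,\ \bB_2&2\\
\bA_2,\ \bG_2&3\\
\bA_3,\ \bB_3,\ \bD_4,\ \bB_4&4\\
\bF_4&16\\
\bA_{n-1},\ \bD_n,\ \bB_n\quad(n\geq5)&n!/2\\
\bE_6&25920\\
\bE_7&1451520\\
\bE_8&174182400
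\end{array}
\]
\end{lemma}

\begin{proof}
We use Lemma \ref{chief} throughout. The groups in the first row are
$2$-groups, and those in the second are $S_3$ and $S_3\times\Z/2\Z$.

Each group in the third row contains a copy of $S_4$, in which $K_4$ is
minimal normal. Each embeds in $W(\bB_4)$, which has the normal series
\[ 1\subset\{\pm1\}\subset V_e\subset V\subset VK_4\subset VA_4\subset
W(\bB_4) \]
with factors of orders $2,4,2,4,3,2$. Likewise, the groups in the fifth
row lie between the simple group $A_n$ and $W(\bB_n)$. The latter has a
normal series with factors of orders $2^n,\ n!/2,\ 2$, and $2^n<n!/2$.

The group $W=W(\bF_4)$ has order $1152$ and is the isometry group of the
lattice $\Z^4+\Z(\frac12,\frac12,\frac12,\frac12)$
(\cite[Chap.~VI, \S4.9]{Bou}). We use the classical identification of
this lattice with the ring of Hurwitz quaternions, whose unit group
modulo $\pm1$ is $A_4$ (see \cite{CS}). The maps $x\mapsto axb^{-1}$, for
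units $a,b$, give a subgroup $A_4\times A_4$ of $W/\{\pm1\}$, and
quaternion conjugation interchanges its two factors. We obtain a subgroup
$J=(A_4\times A_4)\rtimes\Z/2\Z$ of index $2$ in $W/\{\pm1\}$. Its
subgroup $K_4\times K_4$ is minimal normal, so $c(W)\geq16$. Being the
second derived group of $J$, this subgroup is normal in $W/\{\pm1\}$.
The quotient is solvable of order $36$, so its chief factors have order
at most $9$. Hence $c(W)=16$.

Finally, the Weyl groups of $\bE_6,\bE_7,\bE_8$ have normal series with
one simple factor, respectively $U_4(2)$, $Sp_6(2)$, $\Omega_8^+(2)$, of
the order shown, and with all other factors of order $2$
(\cite[Chap.~VI, \S4, Exercises 1--3]{Bou}).
\end{proof}

The last three values are not of the form $n!/2$, because
\[ \tfrac{8!}{2}<25920<\tfrac{9!}{2}<1451520<\tfrac{10!}{2},\qquad
\tfrac{11!}{2}<174182400<\tfrac{12!}{2}. \]
Under the hypothesis of Theorem \ref{weyl} we have $c(W_1)=c(W_2)$. So
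the two types lie in the same row of the table, with the same $n$ in the
case of the fifth row.

\subsection{The solvable cases}
The first three rows are settled by identities, as in
\cite[Section 5]{PiR}. In the first, $W(\bA_1)$ is abelian and $W(\bB_2)$
is not. The second row is a Weyl iso-trivial pair.

In the third row, $W(\bA_3)=S_4$ and $W(\bB_3)\simeq S_4\times\Z/2\Z$
satisfy $g^{12}=1$. So does $W(\bD_4)$: if $\bar g$ is a $4$-cycle, then
$g^4$ is the product of the signs of $g$, which is $1$; otherwise
$\bar g$ has order at most $3$, and $g^4=1$ or $g^6=1$. In $W(\bB_4)$, a
$4$-cycle with one minus sign has order $8$. This separates $\bB_4$ from
the other three types.

The second derived groups of $W(\bA_3)$ and $W(\bB_3)$ are abelian. Let
$d_{ij}\in V_e$ change the signs at $i$ and $j$. The relation
$[d_{ij},(ijk)]=d_{ij}d_{jk}=d_{ik}$ gives $[V_e,A_4]=V_e$. Thus the first
derived group of $W(\bD_4)$ contains $V_eA_4$, and the second contains
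the non-abelian group $V_eK_4$. This separates $\bD_4$ from $\bA_3$ and
$\bB_3$, which form a Weyl iso-trivial pair.

\section{A vs D vs B}

There remains the fifth row, where $(\bB_n,\bD_n)$ is Weyl iso-trivial
for odd $n$. The following proposition therefore completes the proof of
Theorem \ref{weyl}, and with it that of Theorem \ref{main}.

\begin{proposition}
Let $n\geq5$.
\begin{enumerate}
\item $W(\bD_n)\not\preceq S_n$ and $W(\bB_n)\not\preceq S_n$.
\item If $n$ is even, then $W(\bB_n)\not\preceq W(\bD_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Lemma \ref{key} with $C=\{1\}$ and $k=1$. The only diagonal
matrix in $S_n$ is $1$, whereas $W(\bD_n)$ and $W(\bB_n)$ contain
non-scalar diagonal matrices.

(2) Apply Lemma \ref{key} with $C$ the set of $(n-1)$-cycles and $k=n-1$.
The set $C$ is stable under $\Aut(S_n)$: for $n\neq6$ all automorphisms
are inner, and for $n=6$ it is the set of elements of order $5$.

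Let $g\in W(\bB_n)$ with $\bar g\in C$. Let $\ve$ be the product of the
signs of $g$ along the cycle, and $\delta$ the sign at the fixed point.
Then $g^{n-1}$ is diagonal, with entry $\ve$ at each point of the cycle
and entry $\delta^{n-1}=\delta$ at the fixed point. So $g^{n-1}=\pm1$ if
and only if $\ve\delta=1$, that is, if and only if $g\in W(\bD_n)$. The
condition of the lemma thus holds in $W(\bD_n)$ and fails in $W(\bB_n)$.
\end{proof}

\section{$\bA_3$ vs $\bB_3$}\label{three}

This section is not needed for the proof of Theorem \ref{main}. It shows
that $n=3$ cannot be omitted from the list of exceptions.

\begin{proposition}
Let $K=\Q$, let $G_1=SL_4$, and let $G_2$ be split of type $\bB_3$ or
$\bC_3$. For the Zariski dense subgroups $\Gamma_i=G_i(\Q)$, we have
$\sF_1=\sF_2$.
\end{proposition}

\begin{proof}
Let $G$ be a split semisimple $\Q$-group with Weyl group $W$. By a
theorem of Gille \cite{G} and Raghunathan \cite{R}, every continuous
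homomorphism $\Gal(\bar\Q/\Q)\to W$ is, up to conjugacy, of the form
$\theta_T$ for a maximal $\Q$-torus $T$ of $G$. The group $T(\Q)$ is
Zariski dense in $T$, so it contains a regular element. Together with
(\ref{inner}), this shows that $\sF_1$ is the compositum of all Galois
extensions of $\Q$ with group $S_4$, and $\sF_2$ is that of all those with
group $S_4\times\Z/2\Z$.

Adjoining a suitable square root to an $S_4$-extension shows that
$\sF_1\subset\sF_2$. For the reverse inclusion it suffices to prove that
$\sqrt d\in\sF_1$ for all $d\in\Q^\times$. Consider
\[ f_u(x)=x^4+tx+t,\qquad t=\frac{256}{u+27}, \]
which has discriminant $256t^3-27t^4=t^4u$. Its Galois group over $\Q(u)$
is $S_4$, since that of $f_{229}=x^4+x+1$ over $\Q$ is $S_4$. By
Hilbert's irreducibility theorem, there is $a\in\Q^\times$ such that
$f_a$ and $f_{da}$ both have Galois group $S_4$. Then $\sF_1$ contains
$\sqrt a$ and $\sqrt{da}$, and hence $\sqrt d$.
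\end{proof}

\end{document}
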